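\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{prop}{}
\newenvironment{Prop}[1]{\renewcommand\theprop{#1}\begin{prop}}{\end{prop}}
\newcommand{\Z}{\mathbb{Z}_3}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Strong $3$-Flow Conjecture\\ for Projective Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jaeger et al.~(1992) strengthened Tutte's $3$-Flow Conjecture by proposing that every $5$-edge-connected graph is $\Z$-connected. De Jong and Richter (2020) proved this for projective planar graphs. Dvo\v{r}\'ak and Mohar (2023) gave a second proof, through a density bound that relies on Kostochka and Yancey's description of the sparsest $4$-critical graphs.

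We give a short, self-contained proof, consisting of a count of triangles, one reduction, and an uncrossing argument. It also yields the density bound on every surface. A separate argument recovers the stronger form of de Jong and Richter's theorem, which allows vertices of small degree on one face.
\end{abstract}

\section{Introduction}

A \emph{prescription} on a graph $G$ is a function $p:V(G)\to\Z$ whose values sum to zero. An orientation of $G$ is \emph{valid} for $p$ if indegree minus outdegree is congruent to $p(v)$ modulo $3$ at each vertex $v$. The graph is \emph{$\Z$-connected} if every prescription has a valid orientation. For $p=0$, a valid orientation amounts to a nowhere zero $\Z$-flow, and Tutte's $3$-Flow Conjecture asks for one in every $4$-edge-connected graph. By a theorem of Kochol \cite{kochol}, it would follow from this conjecture of Jaeger, Linial, Payan, and Tarsi \cite{jlpt}.

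\begin{conjecture}[Strong $3$-Flow Conjecture]
If $G$ is $5$-edge-connected, then $G$ is $\Z$-connected.
\end{conjecture}

Thomassen \cite{thomassen} proved the statement with $8$ in place of $5$, and Lov\'asz et al.~\cite{ltwz} with $6$. Jafari \cite{jafari} has recently shown that three edge-disjoint spanning trees suffice. The planar case of the conjecture is due to Lai and Li \cite{laili}, and Richter, Thomassen, and Younger \cite{rty} reproved it in the language of flows. Our subject is the theorem of de Jong and Richter \cite{djr}.

\begin{theorem}\label{main}
Every $5$-edge-connected projective planar graph is $\Z$-connected.
\end{theorem}

The original proof is a long analysis of small cuts and of configurations on a specified face, and it depends on two planar theorems from a companion paper \cite{dj}. The proof closest to ours is that of Dvo\v{r}\'ak and Mohar \cite{dm}, who bound the number of edges in a flow-critical graph by the potential method of Kostochka and Yancey \cite{ky}. Their induction carries along an infinite family of exceptional graphs, the duals of planar $4$-Ore graphs. For planar graphs with $p=0$ it invokes the Brooks-type theorem of \cite{kybrooks}.

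We use essentially the same potential, and Lemma \ref{triangles} is a dual form of the final count in \cite{ky}. Potentials were also combined with lifting and contraction by Cranston and Li \cite{cl}, and submodularity is a standard tool in such arguments. The new step is to apply one reduction in two ways to a triangle that shares edges with two others, and then uncross the two resulting edge sets. This removes the need for exceptional graphs, for cases depending on the prescription, and for any colouring theorem. The only result we quote is Euler's formula.

Section \ref{prelim} contains three elementary lemmas, and Section \ref{proj} completes the proof of Theorem \ref{main}. The induction in \cite{djr} establishes more, namely that all PT graphs are $\Z$-connected. Section \ref{face} gives a self-contained proof of that statement too. It is not needed for Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

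\subsection*{Reduced Graphs}

Graphs may have loops and parallel edges. For a connected subgraph $H$ of $G$, the graph $G/H$ is formed by contracting the edges of $H$ and keeping all others. To \emph{lift} edges $ua$ and $ub$ is to replace them by an edge $ab$. The following facts are standard; see, for example, Lai \cite{lai}.

\begin{lemma}\label{basic}\mbox{}
\begin{enumerate}
\item A graph with one vertex, or with two vertices joined by at least two edges, is $\Z$-connected.
\item If $H$ is a $\Z$-connected subgraph of $G$, then $G$ is $\Z$-connected if and only if $G/H$ is.
\item If lifting two edges of $G$ gives a $\Z$-connected graph, then $G$ is $\Z$-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), two parallel edges can carry a net flow of $-2$, $0$, or $2$. For (2), each prescription on $G$ gives one on $G/H$ by summing over $V(H)$. A valid orientation of $G/H$ leaves demands on $V(H)$ that sum to zero, and we orient $H$ to meet them. Conversely, every prescription on $G/H$ arises in this way, and a valid orientation of $G$ restricts to one of $G/H$. For (3), direct the path $aub$ as the edge $ab$ is directed.
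\end{proof}

In particular, $\Z$-connectivity is preserved by adding an edge, or by adding a vertex with at least two edges to the old vertices. A $\Z$-connected graph is connected and has no cut-edge, since the prescription determines the net flow across each cut.

A graph is \emph{reduced} if it has no $\Z$-connected subgraph with at least one edge. Reduced graphs are simple, and their subgraphs are reduced. If $G$ is not $\Z$-connected, then repeatedly contracting $\Z$-connected subgraphs turns it into a reduced graph with at least two vertices.

\subsection*{Face Spaces}

We view subsets of $E=E(G)$ as vectors over $GF(2)$. Such a set is \emph{even} if every vertex has even degree in it. We retain only one feature of an embedding, the one used in Mac Lane's planarity criterion. A \emph{face space} of $G$ is a space $W$ spanned by a family of even sets, with each edge in at most two members of the family. For $A\subseteq E$, put
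$$W(A)=\{C\in W:C\subseteq A\},\qquad \pi(A)=3|A|-5\dim W(A).$$
We call $\pi(A)$ the \emph{potential} of $A$.

\begin{lemma}\label{potential}
Let $W$ be a face space of $G$, and let $A,B\subseteq E$.
\begin{enumerate}
\item $\pi(A\cup B)+\pi(A\cap B)\leq\pi(A)+\pi(B)$.
\item If $e\in A$, then $\pi(A-e)\leq\pi(A)+2$, with equality if $e$ lies in a member of $W(A)$.
\item $W(B)$ is a face space of the graph $(V(G),B)$.
\item If $A\subseteq B$, then the graph obtained from $(V(G),B)$ by contracting $A$ has a face space in which its whole edge set has potential $\pi(B)-\pi(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $W(A)\cap W(B)=W(A\cap B)$ and $W(A)+W(B)\subseteq W(A\cup B)$. Part (2) holds because $W(A-e)$ is the kernel of the $e$-coordinate on $W(A)$.

For (3), delete the edges outside $B$ one at a time. If the deleted edge lies in two members of the spanning family, replace them by their sum. If it lies in just one, discard that member. For (4), take the image of $W(B)$ and of its spanning family under $C\mapsto C\setminus A$. This map is linear, has kernel $W(A)$, and sends even sets to even sets of the contracted graph.
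\end{proof}

\subsection*{Three Triangles}

\begin{lemma}\label{triangles}
Let $G$ be a simple graph with a face space $W$, and let $T\subseteq E$ satisfy $|T|\geq2$ and $\pi(T)\leq3$. Then $W(T)$ contains three distinct triangles $vab$, $vbc$, and $vcd$, where possibly $a=d$.
\end{lemma}
\begin{proof}
By Lemma \ref{potential}(3), $W(T)$ has a basis $\mathcal B$ with each edge in at most two members. Each member is a triangle or has at least four edges. Suppose the lemma fails. Then each triangle in $\mathcal B$ has at most one edge that lies in another triangle of $\mathcal B$.

Give each edge of $T$ charge $3$. An edge in two triangles of $\mathcal B$ sends $3/2$ to each. Any other edge sends $7/4$ to the triangle of $\mathcal B$ containing it, if there is one, and $5/4$ to each larger member containing it. No edge sends more than $3$, and every member receives at least $5$. Hence $\pi(T)$ is at least the charge left on the edges.

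If $\mathcal B$ is empty, that charge is at least $6$. Otherwise the sum of all members of $\mathcal B$ is a non-empty even set, so at least three edges lie in exactly one member. Each keeps at least $5/4$. In both cases $\pi(T)>3$, a contradiction.
\end{proof}

\section{Projective Plane}\label{proj}

\begin{theorem}\label{density}
If $G$ is a reduced graph with edge set $E\neq\emptyset$, then $\pi(E)\geq3$ for every face space of $G$.
\end{theorem}
\begin{proof}
Take a counterexample with $|E|$ as small as possible, so that $\pi(E)\leq2$. A single edge has potential $3$, so $|E|\geq2$. We may therefore choose a minimal set $T\subseteq E$ with $|T|\geq2$ and $\pi(T)\leq3$. Let $vab$, $vbc$, $vcd$ be triangles in $W(T)$ as in Lemma \ref{triangles}. The contradiction will come from three properties.
\begin{description}
\item[R1:] Every non-empty proper subset of $E$ has potential at least $3$.
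\item[R2:] We have $\pi(E)=2$. There are edge sets $A_1$ and $A_2$ of potential $3$, neither containing $bc$, such that $A_1$ contains the triangle $vab$ and $A_2$ contains the triangle $vcd$.
\item[R3:] The sets $A_1$ and $A_2$ have an edge in common.
\end{description}
Property R1 follows from Lemma \ref{potential}(3) and the choice of $G$.

\begin{proof}[Proof of R2]
Let $B=E\setminus\{vc,bc\}$. For $A\subseteq B$, let $A^+$ be the graph formed by the edges of $A$, an additional copy of $vb$, and their ends. Choose $A\subseteq B$ maximal such that $A$ contains the triangle $vab$ and $A^+$ is $\Z$-connected. The triangle itself is a candidate, so $A$ exists.

The vertex $c$ is not in $A^+$. Otherwise $A^+$ would arise from a subgraph of $G$ by lifting $cv$ and $cb$, and that subgraph would be $\Z$-connected. In particular, $cd\in B\setminus A$.

Let $G'$ be obtained from $(V(G),B)$ by contracting $A$. Suppose that $G'$ has a $\Z$-connected subgraph $H$ with an edge. As $G$ is reduced, $H$ contains the vertex of contraction. Then $(A\cup E(H))^+$ is $\Z$-connected by Lemma \ref{basic}(2), contrary to the maximality of $A$. So $G'$ is reduced. It contains $cd$ and has fewer edges than $G$. The choice of $G$ and parts (4) and (2) of Lemma \ref{potential} give
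$$3\leq\pi(B)-\pi(A)\leq\pi(E)+4-\pi(A).$$
Since $\pi(E)\leq2$ and $\pi(A)\geq3$, we get $\pi(E)=2$ and $\pi(A)=3$. Put $A_1=A$. The same argument with $a,b,c,d$ in reverse order gives $A_2$.
\end{proof}

\begin{proof}[Proof of R3]
For $i=1,2$, the set $A_i\cap T$ contains a triangle and omits $bc$. The minimality of $T$ gives $\pi(A_i\cap T)\geq4$. By Lemma \ref{potential}(1), $\pi(A_i\cup T)\leq3+3-4=2$, and so $A_i\cup T=E$ by R1. Thus both $A_1$ and $A_2$ contain $E\setminus T$. This set is non-empty, since $\pi(A_1\cap T)\neq\pi(A_1)$.
\end{proof}

By R1 and R3 we have $\pi(A_1\cap A_2)\geq3$, and hence $\pi(A_1\cup A_2)\leq3$. The set $A_1\cup A_2$ contains $vb$ and $vc$ but not $bc$. Adding $bc$ completes the triangle $vbc\in W$, so by Lemma \ref{potential}(2) it produces a set of potential at most $1$. By R1 and R2, every non-empty set has potential at least $2$, a contradiction.
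\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Contraction preserves both hypotheses. So if the theorem fails, there is a reduced $5$-edge-connected graph in the projective plane with $n\geq2$ vertices, $m$ edges, and $f$ faces. Its degrees are at least $5$, so $2m\geq5n$.

For each face, take the set of edges having that face on exactly one side. These sets are even and span a face space $W$. The dual graph is connected, so the only dependence among them is that all $f$ sum to zero. Euler's formula gives $n-m+f\geq1$, whence $\dim W=f-1\geq m-n$. By Theorem \ref{density},
$$3\leq3m-5(m-n)=5n-2m\leq0,$$
a contradiction.
\end{proof}

\section{A Specified Face}\label{face}

We turn to the stronger statement \cite[Theorem 3.2]{djr}. From the preceding sections we use only Lemma \ref{basic} and the remarks after it. The local reductions at vertices of degree $3$ and $4$ are those of \cite{rty,dj,djr}. What changes is the induction hypothesis: one inequality for reduced graphs replaces the directed vertices, the two planar theorems, and the circulant families. We write $\delta(X)$ for the set of edges with exactly one end in $X$.

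\begin{definition}
A \emph{marked graph} is a graph $K$ embedded in the projective plane with a specified face $F_K$, such that $|\delta(X)|\geq5$ for every non-empty set $X$ of vertices none of which is incident with $F_K$. A \emph{PT graph} is a $3$-edge-connected marked graph with no $3$-edge-cut, except possibly the one around a single vertex of degree $3$.
\end{definition}

By Menger's Theorem these are the graphs considered in \cite{djr}, where the cut condition is phrased using five edge-disjoint paths to the face.

\begin{theorem}\label{pt}
Every PT graph is $\Z$-connected.
\end{theorem}

A \emph{corner} is the angle between consecutive edges at a vertex. Vertices, edges, and corners incident with $F_K$ are called \emph{boundary} vertices, edges, and corners. A vertex is \emph{low} if its degree is at most $4$, and \emph{high} otherwise. Every low vertex is a boundary vertex. After a deletion or a lift, the specified face is the one containing $F_K$. We abbreviate $K/K[X]$ to $K/X$.

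Let $\eps(K)$ be $1$ if $K$ has a non-contractible cycle, and $0$ otherwise. Two non-contractible closed curves always meet, so of two disjoint subgraphs at most one has $\eps=1$. Put
$$\Phi_K(X)=\sum_{x\in X}\max\{0,4-\deg_K(x)\},\qquad \Phi(K)=\Phi_K(V(K)),\qquad \Psi(K)=\Phi(K)+3\eps(K).$$

\begin{lemma}\label{top}
Let $K$ be a marked graph.
\begin{enumerate}
\item Deleting a boundary edge or vertex leaves a marked graph. So does lifting $ua,ub$ and deleting $u$, where $ua,ub$ are the first two edges after a boundary corner at $u$.
\item If $K[X]$ is connected, then $K/X$ can be embedded as a marked graph, with surviving boundary edges still on the boundary, so that $\eps(K/X)+\eps(K[X])\leq\eps(K)$.
\item Suppose a closed curve crosses each edge of a set $L$ once and otherwise avoids $K$. If $L$ is not an edge-cut, then $\eps(K)=1$ and $\eps(K-L)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
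In (1), every remaining end of a removed edge is incident with the new face. So the cuts around sets of non-boundary vertices do not change.

For (2), contract a spanning tree of $K[X]$ in the surface. If $\eps(K[X])=1$, then some other edge of $K[X]$ is now a non-contractible loop. Shrinking it to a point turns the surface into a sphere, and we put a crosscap back inside a face. In either case, delete the remaining edges of $K[X]$. Boundary vertices and edges stay on the boundary, and every cut of $K/X$ is a cut of $K$.

In (3), some cycle contains an odd number of edges of $L$. Both that cycle and the curve are then non-contractible, and $K-L$ avoids the curve.
\end{proof}

\begin{theorem}\label{marked}
Every reduced marked graph with at least two vertices has $\Psi\geq5$.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample with $|V(G)|+|E(G)|$ minimum. Properties PT1--PT3 concern cuts, PT4 handles the edge created by a lift, and PT5 and PT6 determine the surroundings of a vertex of degree $3$. In PT1--PT3, $K$ is any reduced marked graph that has at least two vertices and is no larger than $G$. Call $K$ \emph{thin} if it is disconnected or some edge has $F_K$ on both sides.

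\begin{Prop}{PT1}
If $K$ is thin, then $\Psi(K)\geq6$.
\end{Prop}
\begin{proof}
If $K$ is disconnected, each component is marked and has $\Psi\geq4$, so $\Psi(K)\geq8$. Otherwise let $e$ have $F_K$ on both sides. Deleting $e$ raises $\Phi$ by at most $2$. If $e$ is a cut-edge, then $\Psi(K)\geq8-2$. If not, deleting it lowers $\eps$ by Lemma \ref{top}(3), and $\Psi(K)\geq5-2+3$.
\end{proof}

Suppose $K$ is not thin. Then its minimum degree is at least $2$, and its boundary edges form an even set. No two consecutive corners at a vertex are both boundary corners. Hence a low vertex has exactly one boundary corner and two boundary edges, unless it has four boundary edges. These remarks apply to $G$. Deleting a vertex of degree $2$ does not raise $\Psi$, so $G$ has minimum degree at least $3$.

For $X\subsetneq V(K)$ with $|X|\geq2$, define
$$h_K(X)=\Phi_K(X)+|\delta_K(X)|+3\eps(K[X]).$$
Call $X$ \emph{exposed} if every component of $K-X$ contains a boundary vertex of $K$. This is automatic when $|\delta_K(X)|\leq4$.

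\begin{Prop}{PT2}
If $X$ is exposed, then $h_K(X)\geq5$. If also $\delta_K(X)$ contains a non-boundary edge, then $h_K(X)\geq6$.
\end{Prop}
\begin{proof}
We can reach $K[X]$ by deleting boundary vertices one at a time. So $K[X]$ is marked, its specified face contains the edges of $\delta_K(X)$, and $h_K(X)\geq\Psi(K[X])\geq5$.

Let $X$ be a minimal counterexample to the second assertion, and let $y\in X$ be an end of a non-boundary edge $e\in\delta_K(X)$. Since $h_K(X)=\Psi(K[X])=5$, the vertex $y$ is low in $K$, and $K[X]$ is not thin. Thus $|X|\geq3$, and in $K[X]$ the vertex $y$ has degree $2$ or $3$ and a single boundary corner. That corner contains $e$ and every boundary corner of $K$ at $y$. As $e$ is not a boundary edge, the corner contains a second edge of $\delta_K(X)$.

So $y$ has exactly two edges in $\delta_K(X)$ and two in $K[X]$. Of the latter, the one next to $e$ is not a boundary edge of $K$. Now $X-y$ is exposed and $h_K(X-y)\leq h_K(X)$, so $X-y$ is a smaller counterexample.
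\end{proof}

\begin{Prop}{PT3}
If $\Psi(K)\leq5$, then every edge-cut of size at most $3$ has a single vertex on one side.
\end{Prop}
\begin{proof}
Suppose a cut of size $k\leq3$ has sides $X$ and $Y$ with at least two vertices each. Then $\Psi(K)\geq h_K(X)+h_K(Y)-2k$. For $k\leq2$ this is at least $10-4$. For $k=3$, parity gives a non-boundary edge in the cut, so it is at least $12-6$.
\end{proof}

\begin{Prop}{PT4}
Let $K$ be a marked subgraph of $G$ with fewer vertices, and let $a,b\in V(K)$ be distinct. Suppose that adding an edge $ab$ gives a marked graph $K+ab$ that is not $\Z$-connected and has $\Psi(K+ab)\leq4$. Then $\Psi(K)\geq6$. If equality holds, there is a set $X$ containing $a$ and $b$ such that $h_K(X)=5$, $|\delta_K(X)|\leq3$, and $K/X$ is reduced and not thin.
\end{Prop}
\begin{proof}
By the choice of $G$, the graph $K+ab$ is not reduced. Let $X$ be a maximal set of at least two vertices inducing a $\Z$-connected subgraph of it. Then $X\neq V(K)$, and $a,b\in X$ because $K$ is reduced. The new edge is not a cut-edge of this subgraph, so $K[X]$ is connected. By maximality $K/X$ is reduced, and so
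$$5\leq\Psi(K/X)\leq\Phi_K(V(K)\setminus X)+\max\{0,4-|\delta_K(X)|\}+3\eps(K)-3\eps(K[X]).$$
If $|\delta_K(X)|\geq4$, the right side is at most $\Psi(K+ab)\leq4$. Hence $|\delta_K(X)|\leq3$, and the right side equals $\Psi(K)+4-h_K(X)$. Both conclusions now follow from PT2 and PT1.
\end{proof}

\begin{Prop}{PT5}
Let $M$ be a marked subgraph of $G$ with $\Psi(M)\leq5$. Suppose that, in $M$, the vertex $u$ has degree $3$ and no neighbour of degree $2$. Then the other end $b$ of its non-boundary edge is high in $M$.
\end{Prop}
\begin{proof}
Suppose $b$ is low. Then $ub$ is next to a boundary edge $bq$ at $b$. On the same side of $ub$, it is next to a boundary edge $ur$ at $u$. A closed curve leaves $F_M$ across $ur$, runs beside $ub$, and returns across $bq$. By PT3, $\{ur,bq\}$ is not a cut, since $r$ does not have degree $2$. Lemma \ref{top}(3) gives $\eps(M)=1$ and $\eps(M-\{ur,bq\})=0$. In particular $\Phi(M)\leq2$.

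Let $K=M-\{u,b\}$. If $b$ has degree $3$, then $\Psi(K)\leq2-2+4$, contrary to the choice of $G$. So the edges at $b$, starting from its boundary corner, are $by,bz,bu,bq$. The graph $K+yz$ is marked. It is not $\Z$-connected: otherwise we could add $u$ and then $b$, each with two edges, and undo the lift, making $M$ $\Z$-connected. Counting the edges from $\{u,b\}$ to $K$ gives $\Psi(K+yz)\leq1+3$ and $\Psi(K)\leq1+5$.

By PT4, $\Psi(K)=6$, and $h_K(X)=5$ for some $X$ containing $y$ and $z$. Each of the five edges from $\{u,b\}$ to $K$ therefore contributes $1$ to $\Phi(K)$, and $h_M(X)=h_K(X)=5$. Two of the at most five edges in $\delta_M(X)$ end at the boundary vertex $b$, so $X$ is exposed in $M$. But $bz\in\delta_M(X)$ is not a boundary edge, contrary to PT2.
\end{proof}

Thus each vertex $t$ of degree $3$ in $G$ has a high neighbour along its non-boundary edge, which we call its \emph{inner neighbour}. Its other two neighbours are low, as otherwise $\Psi(G-t)\leq\Psi(G)$. We shall also use the following fact.
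\begin{equation}\label{four}
\text{Every edge-cut of $G$ of size at most $4$ contains a boundary edge.}
\end{equation}
Indeed, both sides contain boundary vertices, and each face of a connected graph in the projective plane has connected boundary.

\begin{Prop}{PT6}
Let $tu$ be a boundary edge of $G$ with $\deg(u)=4$. Suppose that $\deg(t)=3$ or that $G$ has no vertex of degree $3$. Then $\deg(t)=3$, and the inner neighbour of $t$ has degree $5$ and is adjacent to $u$.
\end{Prop}
\begin{proof}
Let $M=G-t$ if $\deg(t)=3$, and let $M=G-tu$ otherwise. In both cases $\Phi(M)+3\eps(G)\leq5$, so $\Psi(M)\leq5$ and $M$ is not thin. Let $ua,ub,uc,ut$ be the edges at $u$ in order, with a boundary corner between $ut$ and $ua$. Neither $M$ nor $G$ is thin, so $ub$ is not a boundary edge of $M$, and neither $ub$ nor $uc$ is a boundary edge of $G$.

A neighbour $x$ of $u$ with degree $2$ in $M$ would have degree $3$ in $G$ and be adjacent to $t$. By PT5, $xt$ and $xu$ would be boundary edges, and $\delta_G(\{t,u,x\})$ would violate (\ref{four}). So PT5 applies to $u$ in $M$, and $b$ is high in $M$.

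\emph{Suppose $c$ is low in $G$.} Then $uc$ is next to a boundary edge $cq$ at $c$. A closed curve leaves $F_G$ across $ut$, runs beside $uc$, crossing it once if necessary, and returns across $cq$. The crossed edges do not form a cut, by PT3: the minimum degree is at least $3$, and $ut,uc,cq$ have no common end. Hence $\eps(G)=1$, $\eps(G-\{ut,uc,cq\})=0$, and $\Phi(M)\leq2$. Also $\deg_G(c)=4$, since $\Phi(G)\leq1$.

Let $K=M-\{u,c\}$. As $b$ is high in $M$, we have $\Psi(K)\leq1+4$ and $\Psi(K+ab)\leq1+3$. The marked graph $K+ab$ is not $\Z$-connected. Otherwise we could add $c$, then $t$ if it was deleted, then $u$, each with at least two edges, and undo the lift to recover $G$. This contradicts PT4.

\emph{Suppose $c$ is high in $M$.} Let $K=M-u$. Then $\Psi(K)\leq5$ and $\Psi(K+ab)\leq4$. As before, $K+ab$ is marked and not $\Z$-connected, contrary to PT4.

So $c$ is high in $G$ and low in $M$. Therefore $M=G-t$, and $c$ is a neighbour of $t$ of degree $5$.
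\end{proof}

Every boundary edge of $G$ has a low end, as otherwise deleting it would not raise $\Psi$. So PT6 shows that $G$ has a vertex of degree $3$. There are at most four such vertices, each with one non-boundary edge. Applying (\ref{four}) to the set of them gives a boundary edge $tu$ with $\deg(t)=3$ and $\deg(u)=4$. Let $w$ be the inner neighbour of $t$, and let $v$ be its third neighbour. By PT6, $w$ has degree $5$ and is adjacent to $u$.

The vertex $v$ is also adjacent to $w$. If $\deg(v)=4$, this is PT6. If $\deg(v)=3$ and its inner neighbour is not $w$, then $\Psi(G-\{t,v\})\leq\Psi(G)$, which is impossible.

Let $M=G-t$ and $K=M-u$. As in PT6, $\Psi(M)\leq5$ and $u$ has a high neighbour in $M$, so $\Psi(K)\leq6$. Both $v$ and $w$ have degree at most $3$ in $K$. Drawing a second copy of $vw$ beside the first thus gives a marked graph with $\Psi(K+vw)\leq4$.

Suppose $K+vw$ is $\Z$-connected. Lift $ut,uw$ in $G$ and delete $u$. In the resulting graph, $\{t,v,w\}$ induces a triangle with a doubled edge, which is $\Z$-connected. Contracting it gives $(K+vw)/\{v,w\}$. By Lemma \ref{basic}, we can undo the contraction, restore $u$, and undo the lift to find that $G$ is $\Z$-connected, a contradiction.

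Hence PT4 applies with equality, and gives a set $X$ containing $v$ and $w$. By PT2, all edges of $\delta_K(X)$ are boundary edges. There are at most three, and $K/X$ is not thin, so there are exactly two. Since $K/X$ is simple, at least two vertices of $K$ lie outside $X$. Add $u$ to the side containing at least two of its three neighbours in $M$. This gives a cut of $M$ of size at most $3$ with at least two vertices on each side, contrary to PT3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pt}]
Suppose a PT graph is not $\Z$-connected. By Lemma \ref{top}(2), contracting $\Z$-connected induced subgraphs turns it into a reduced marked graph with at least two vertices. That graph is simple and $3$-edge-connected, and has at most one $3$-edge-cut. So $\Psi\leq1+3$, contrary to Theorem \ref{marked}.
\end{proof}

\section{Discussion}

No surface is mentioned in Theorem \ref{density}. On a surface of Euler genus $g$, the faces span a face space of dimension at least $m-n+1-g$, and we obtain the following.

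\begin{theorem}
A reduced graph of Euler genus $g$ with $n$ vertices and $m\geq1$ edges satisfies $2m\leq5n+5g-8$.
\end{theorem}

A connected loopless graph is flow-critical for a prescription if it has no valid orientation but all its proper contractions do. Such a graph is reduced, by the proof of Lemma \ref{basic}(2). This recovers the bound of Dvo\v{r}\'ak and Mohar \cite{dm}, though not their description of the graphs attaining it. On the torus and the Klein bottle the bound is $2m\leq5n+2$, which just fails to exclude minimum degree $5$.

The case $\eps=0$ of Theorem \ref{marked} shows that a $3$-edge-connected marked graph drawn in a disk is $\Z$-connected whenever it has at most four $3$-edge-cuts. The wheel with five spokes shows that four is best possible. Our arguments do not address the closing conjecture of \cite{djr}, which adds a directed vertex of degree $3$ to a PT graph.

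\end{document}
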